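\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{de}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\d}{\,\textup{d}}
\renewcommand{\div}{\operatorname{div}}

\title{Widder's Theorem for Trudinger's Parabolic Equation with Measurable Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper concerns the non-negative solutions in $\R^n\times(0,T)$ of Trudinger's Equation and of its counterparts with measurable coefficients,
$$\dd_t(u^{p-1})=\div\A(x,t,\nabla u).$$
For $p\ge2$, each solution is determined by its initial trace, a Radon measure. No growth condition is imposed, and the possible traces are identified. For every $1<p<2$ and $n\ge3$, uniqueness can fail, even with smooth coefficients and smooth initial values.
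\end{abstract}

{\small \textsf{AMS Classification 2020}: 35K15, 35A02, 35K65, 35K67, 35K92}

\section{Introduction}

Trudinger's Equation
\begin{equation}\label{model}
\dd_t(u^{p-1})=\div(|\nabla u|^{p-2}\nabla u),\qquad u\ge0,
\end{equation}
is the prototype of the doubly non-linear equations
\begin{equation}\label{eq}
\dd_t(u^{p-1})=\div\A(x,t,\nabla u)\quad\text{in}\quad S_T=\R^n\times(0,T).
\end{equation}
Here $1<p<\infty$, and $\A$ is merely measurable in $(x,t)\in\R^n\times(0,\infty)$. Suppressing these variables, we assume that $\A(s\xi)=s^{p-1}\A(\xi)$ for $s\ge0$ and that
\begin{equation}\label{structure}
\begin{split}
(\A(\xi)-\A(\eta))\cdot(\xi-\eta)&\ge\Lambda^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\\
|\A(\xi)-\A(\eta)|&\le\Lambda\,(|\xi|+|\eta|)^{p-2}|\xi-\eta|.
\end{split}
\end{equation}
An example is
\begin{equation}\label{AM}
\A_M(\xi)=(M\xi\cdot\xi)^{\frac{p-2}2}M\xi,
\end{equation}
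where the matrix $M(x,t)$ is symmetric, bounded and uniformly positive definite.

These equations share the Harnack Inequality with the Heat Equation \cite{T}. Lindqvist, Parviainen and Siltakoski \cite{LPS} recently showed that the non-negative viscosity and weak solutions of \eqref{model} coincide for $p\ge2$. Their proof turns on the fact that such a solution vanishes up to some moment and is positive afterwards. In a bounded domain, positivity can be switched on from the lateral boundary. In the whole space one asks whether anything can enter from infinity and, more generally, whether the initial state determines the solution.

For the Heat Equation the answer is Widder's theorem \cite{W}: a non-negative solution is determined by a measure at $t=0$. Aronson \cite{A} extended it to linear equations with measurable coefficients. We prove the non-linear theorem. Every non-negative solution has an \emph{initial trace}, the weak limit of $u(x,t)^{p-1}\d x$ as $t\to0$; see Lemma \ref{mass}.

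\begin{thm}\label{thmI} Let $p\ge2$, and let $u,v$ be non-negative weak solutions of \eqref{eq} in $S_T$ with initial traces $\mu,\nu$. If $\mu\le\nu$, then $u\le v$ in $S_T$. In particular, the trace determines the solution.
\end{thm}

Nothing is assumed as $|x|\to\infty$, and the traces may be singular and have infinite mass. The theorem leads to a classification. Write $q=p/(p-1)$ and
$$\gamma(t)=(p-1)^2p^{-q}\,t^{-1/(p-1)}.$$

\begin{thm}\label{thmII} Let $p\ge2$.
\begin{itemize}
\item[(a)] A Radon measure $\mu\ge0$ is the trace of a non-negative solution of \eqref{eq} in some strip if and only if $\int e^{-K|x|^q}\d\mu<\infty$ for some $K$.
\item[(b)] The trace is a bijection from the non-negative solutions of \eqref{model} in $S_T$ onto the Radon measures $\mu\ge0$ with
\begin{equation}\label{widder}
\int_{\R^n}e^{-\gamma(t)|x|^q}\d\mu(x)<\infty\qquad\text{for all }0<t<T.
\end{equation}
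\end{itemize}
\end{thm}

For $p=2$ we have $\gamma(t)=1/(4t)$, and \eqref{widder} is Widder's condition. Since the Harnack Inequality holds for all $p>1$, one might expect the same of Theorem \ref{thmI}. However, the range $p\ge2$ is sharp.

\begin{thm}\label{thmIII} Let $1<p<2$ and $n\ge3$. There is a smooth, symmetric, bounded and uniformly positive definite matrix $M(x,t)$ on $\R^n\times[0,\frac12]$ such that \eqref{eq} with $\A=\A_M$ has two different positive solutions $u,v$ in $S_{1/2}$ with the same initial values. The solution $v$ is smooth up to $t=0$, and $v\le u\le e^{Ct}v$.
\end{thm}

For $p<2$ we do not settle the dimensions $n\le2$, nor the constant coefficient equation \eqref{model}.

Widder's theory for the Porous Medium Equation was completed by Dahlberg and Kenig \cite{DK}. For the Evolutionary $p$-Laplace Equation, DiBenedetto and Herrero \cite{DH} obtained uniqueness for data attained in $L^1_{loc}$, but not for measures. For \eqref{model}, existence with measure data is due to Ishige \cite{I}, and initial traces were studied by Ishige and Kinnunen \cite{IK}. We prove the versions of these two results that we need; the main new assertions are Theorems \ref{thmI} and \ref{thmIII}. Uniqueness in bounded domains is treated in \cite{O,LL,ALP,AP}.

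With rough coefficients there are no explicit barriers and no gradient bounds. We work with convex functions of the ratio of two solutions. This device is familiar from the D\'{\i}az--Sa\'a inequality \cite{DS} and from relative entropy methods \cite{MMP}. The finiteness of its dissipation makes the ratio nearly constant over many diffusion lengths when $t$ is small, and this is enough to handle measures. The existence proof adapts the method of Davies \cite{D}. The counterexample combines radially anisotropic coefficients, as in Meyers' example \cite{M}, with a ratchet mechanism of the kind used in models of molecular motors \cite{PS}.

\section{Definitions and Basic Tools}

We write $\jp x=(1+|x|^2)^{1/2}$. Constants may always depend on $n,p,\Lambda$, and $\simeq$ denotes a two-sided bound. In this section and the next, $1<p<\infty$.

\begin{de} A \emph{solution} is a continuous function $u\ge0$ in $L^p_{loc}(0,T;W^{1,p}_{loc})$ which satisfies \eqref{eq} in the sense of distributions. It has the \emph{initial trace} $\mu$ if
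$$\lim_{t\to0}\int u(x,t)^{p-1}\varphi(x)\d x=\int\varphi\d\mu\qquad\text{for all }\varphi\in C_c(\R^n).$$
\end{de}

Continuity is no restriction. By \cite[Theorem 1.1]{BDL}, weak solutions are locally H\"older continuous, and locally bounded families are equicontinuous.

We use the densities $\rho=u^{p-1}$ and $\sigma=v^{p-1}$, and call them solutions, too. Put $J_\rho=\A(\nabla u)$ and $a=(p-1)^{1-p}\A$. Where $\rho>0$, the equation reads
\begin{equation}\label{rho}
\dd_t\rho=\div J_\rho,\qquad J_\rho=\rho\,a(\nabla\log\rho).
\end{equation}

The usual chaining of the \emph{Harnack Inequality} (\cite{T}, \cite[Theorem B.1]{BDL}) gives
\begin{equation}\label{harnack}
\rho(x,s)\le\rho(x',t)\Bigl(\frac ts\Bigr)^{C}\exp\Bigl(C+C\frac{|x-x'|^q}{(t-s)^{1/(p-1)}}\Bigr),\qquad0<s<t<T.
\end{equation}
The constant is uniform as long as $t/T$ stays away from $1$. In particular, the zero set is empty, all of $S_T$, or a slab $\R^n\times(0,t_1]$.

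If $\rho\le N$ in $B_{2r}\times(t_1,t_2)$ and $t_2-t_1\le r^p$, then the \emph{Caccioppoli estimate} (see \cite{BDL}) and H\"older's inequality yield
\begin{equation}\label{cacc}
\int_{t_1}^{t_2}\!\!\int_{B_r}|\nabla u|^p\le CN^qr^n,\qquad
\int_{t_1}^{t_2}\!\!\int_{B_r}|J_\rho|\le CNr^n(t_2-t_1)^{1/p}.
\end{equation}

\paragraph{Two Solutions at a Time.} Let $\rho,\sigma$ be positive solutions and let $F\in C^2((0,\infty)^2)$. Then, in the sense of distributions,
\begin{equation}\label{chain}
\dd_tF(\rho,\sigma)+\nabla F_\rho\cdot J_\rho+\nabla F_\sigma\cdot J_\sigma=\div(F_\rho J_\rho+F_\sigma J_\sigma).
\end{equation}
To see this, mollify both equations in $(x,t)$. The densities converge locally uniformly, their gradients in $L^p_{loc}$, and the fluxes in $L^q_{loc}$. We abbreviate
$$\xi=\nabla\log\rho,\quad\eta=\nabla\log\sigma,\quad\delta=\xi-\eta,\quad b=a(\xi)-a(\eta),\quad y=\sigma/\rho.$$

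\begin{lem}[\textsf{Entropy identity}]\label{entropy} Let $\e\ge0$, let $f\in C^1(0,\infty)$ be piecewise $C^2$, and put $F=\rho^{1+\e}f(y)$. Then
\begin{multline*}
\dd_tF+\rho^{1+\e}\Bigl[y^2f''\,b\cdot\delta+\e(1+\e)f\,a(\xi)\cdot\xi-\e yf'\bigl(b\cdot\xi+a(\xi)\cdot\delta\bigr)\Bigr]\\
=\div\Bigl(\rho^{1+\e}\bigl[(1+\e)f\,a(\xi)-yf'\,b\bigr]\Bigr).
\end{multline*}
\end{lem}

\begin{proof} Insert $F_\rho=\rho^\e((1+\e)f-yf')$, $F_\sigma=\rho^\e f'$ and $\nabla y=-y\delta$ in \eqref{chain}. Jumps of $f''$ are handled by approximation, since $\delta=0$ a.e.\ on each level set of $y$.
\end{proof}

With $\e=0$ and $f=(1-y)_+^2$ we get, for $F_0=(\rho-\sigma)_+^2/\rho$,
\begin{equation}\label{F0}
\dd_tF_0+2\rho y^2\,1_{\{y<1\}}\,b\cdot\delta=\div J_0,\qquad|J_0|\le2(|J_\rho|+|J_\sigma|).
\end{equation}

\paragraph{Bounded Cylinders.} Let $B$ be a ball and let $\rho,\sigma$ be solutions which are positive and continuous on $\overline B\times[0,T]$. If $\rho\le\sigma$ on the parabolic boundary, then $\rho\le\sigma$. Indeed, for $s>1$ the function $F_0$ of the pair $\rho,s\sigma$ vanishes near that boundary, and its integral is non-increasing by \eqref{F0}. Since $\dd F_0/\dd\rho\ge0$, this \emph{Comparison Principle} also holds when $\rho$ is a smooth subsolution.

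For a positive Lipschitz function $g$ on $\overline B\times[0,T]$, the \emph{Dirichlet problem} has a solution, continuous up to the parabolic boundary, with $\min g\le\rho\le\max g$. This is standard. One writes $J_\rho=\rho^{2-p}a(\nabla\rho)$ and truncates the factor $\rho^{2-p}$ outside the range of $g$. The resulting Leray--Lions problem is solvable by \cite{Li}, the maximum principle removes the truncation, and the boundary continuity is in \cite{BDL}.

\begin{lem}[\textsf{Compactness}]\label{compact} A locally bounded sequence of solutions in $S_T$, or in cylinders exhausting $S_T$, has a subsequence converging locally uniformly to a solution.
\end{lem}

\begin{proof} We may assume that $\rho_j\to\rho$ locally uniformly. By \eqref{cacc}, the gradients $\nabla u_j$ are bounded in $L^p_{loc}$, so it suffices to prove that they converge in measure. The limit obeys \eqref{harnack}. Hence almost every zero of $\rho$ is interior to the zero set, and near such a point $\nabla u_j\to0$ by \eqref{cacc}.

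Near a point where $\rho>0$, use \eqref{chain} with $F=\frac12(\rho_i-\rho_j)^2$. The gradient terms on the left equal
$$\rho_i\rho_j\bigl(a(\xi_i)-a(\xi_j)\bigr)\cdot(\xi_i-\xi_j)+(\rho_i-\rho_j)\bigl(\rho_i\,a(\xi_i)\cdot\xi_i-\rho_j\,a(\xi_j)\cdot\xi_j\bigr).$$
The second summand, $F$, and the flux all tend to zero in $L^1_{loc}$. Hence so does the first summand, and \eqref{structure} gives the convergence.
\end{proof}

\section{Solutions Have Initial Traces}

\begin{lem}\label{mass} Let $\rho$ be a solution in $S_T$, $0<t_0\le T/2$ and $R>0$. For all $x_0$ and $0<t\le t_0/4$,
\begin{equation}\label{massest}
\int_{B_R(x_0)}\rho(x,t)\d x+t^{-1/p}\int_0^t\!\!\int_{B_R(x_0)}|J_\rho|\le C(R,t_0)\,\rho(x_0,t_0).
\end{equation}
Consequently $\rho$ has an initial trace $\mu$, and for Lipschitz functions $\varphi$ supported in $B_R(x_0)$,
\begin{equation}\label{transport}
\Bigl|\int\rho(x,t)\varphi\d x-\int\varphi\d\mu\Bigr|\le C(R,t_0)\,\rho(x_0,t_0)\,t^{1/p}\|\nabla\varphi\|_\infty.
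\end{equation}
\end{lem}

\begin{proof} Let $x_0=0$, $s\le t_0/4$ and $r=s^{1/p}$. By \eqref{harnack}, the supremum of $\rho$ over $B_{2r}(x)\times(s/2,s)$ is at most $C\inf_{B_r(x)}\rho(\cdot,2s)$. Covering a ball $B_{R'}$ by balls of radius $r$ with bounded overlap, we get from \eqref{cacc}
\begin{equation}\label{dyadic}
\int_{s/2}^s\int_{B_{R'}}|J_\rho|\le Cs^{1/p}\int_{B_{R'+r}}\rho(x,2s)\d x.
\end{equation}
Put $s_i=2^{-i}t_0$, $R_i=R+t_0^{1/p}+s_i^{1/(2p)}$ and
$$N_i=\sup_{s_i\le t\le t_0/2}\int_{B_{R_i}}\rho(x,t)\d x.$$
For $i\ge i_0(t_0)\ge2$ we have $2s_i^{1/p}\le R_i-R_{i+1}$. Test the equation with a cutoff which equals $1$ on $B_{R_{i+1}}$ and vanishes outside the ball of radius $(R_i+R_{i+1})/2$. Then \eqref{dyadic} gives
$$N_{i+1}\le\bigl(1+Cs_i^{1/(2p)}\bigr)N_i.$$
The product of these factors converges, and $N_{i_0}\le C\rho(0,t_0)$ by \eqref{harnack}. This bounds the mass in the ball of radius $R+t_0^{1/p}$. Summing \eqref{dyadic} over $s=t,t/2,\dots$ completes \eqref{massest}. The equation now shows that $\int\rho\varphi\d x$ converges as $t\to0$, at the rate \eqref{transport}.
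\end{proof}

\section{The Trace Determines the Solution}

In this section $p\ge2$. The first lemma converts an inequality between measures into strong convergence. The second one deals with infinity.

\begin{lem}[\textsf{The initial layer}]\label{layer} Let $\rho,\sigma$ be positive solutions in $S_T$ with traces $\mu\le\nu$. For every $R$,
$$\int_{B_R}F_0(x,t)\d x=O(t^{1/p})\quad\text{as }t\to0.$$
\end{lem}

\begin{proof} Constants may depend on $\rho,\sigma,R$. Put $w=\rho+\sigma$ and $\Theta=\min\{1,2(1-y)_+\}$, so that $F_0\le(\rho-\sigma)\Theta$.

Test \eqref{F0} with a spatial cutoff. By Lemma \ref{mass}, the terms with $F_0\le\rho$ and $J_0$ stay bounded as the lower time limit tends to zero. Since $b\cdot\delta\ge c|\delta|^p$ and $|\nabla\Theta|\le2|\delta|1_{\{1/2<y<1\}}$, the function $w|\nabla\Theta|^p$ is integrable over $B_{R+4}$ down to $t=0$. Hence $t\int_{B_{R+4}}w|\nabla\Theta|^p\d x\to0$ along some sequence $t\to0$. We restrict $t$ to this sequence and write $r=t^{1/p}$ and $\Theta=\Theta(\cdot,t)$. By H\"older's inequality and the mass bound,
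\begin{equation}\label{flat}
r\int_{B_{R+4}}w(x,t)|\nabla\Theta|\d x\longrightarrow0.
\end{equation}

Fix $L\ge1$ and let $\overline\Theta(x)$ be the mean of $\Theta$ over $B_{Lr}(x)$. Then $0\le\overline\Theta\le1$ and $|\nabla\overline\Theta|\le C/(Lr)$. Let $0\le\zeta\le1$ be a cutoff, equal to $1$ on $B_R$ and supported in $B_{R+1}$. From \eqref{transport} and $\mu\le\nu$,
\begin{equation}\label{smoothpart}
\int(\rho-\sigma)(x,t)\,\overline\Theta\zeta\d x\le C/L+Cr.
\end{equation}

It remains to replace $\overline\Theta$ by $\Theta$. Let $h(x)\in[0,1]$ be the mean of $|\Theta-\overline\Theta|$ over $B_r(x)$, and put
$$H(x)=\sup_{x'}\Bigl(h(x')-\frac{|x-x'|}{Lr}\Bigr).$$
Then $h\le H\le1$ and $|\nabla H|\le1/(Lr)$. Only points $x'\in B_{Lr}(x)$ matter in the supremum, so Poincar\'e's inequality gives
\begin{equation}\label{poinc}
H(x)\le C_Lr^{1-n}\int_{B_{3Lr}(x)}|\nabla\Theta|.
\end{equation}
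Take another cutoff $\zeta_1$, equal to $1$ on $B_{R+2}$ and supported in $B_{R+3}$. For small $t$,
\begin{align*}
\int w(x,t)|\Theta-\overline\Theta|\zeta\d x&\le C\int w(x,2t)H\zeta_1\d x\\
&\le C\int w(x,t/2)H\zeta_1\d x+C/L+Cr\\
&\le C_L\,r\int_{B_{R+4}}w(x,t)|\nabla\Theta|\d x+C/L+Cr.
\end{align*}
The first step uses $w(x,t)\le Cw(x',2t)$ for $|x-x'|\le r$ and Fubini's theorem. The second uses \eqref{transport} at the times $2t$ and $t/2$. The third uses \eqref{poinc} and $w(x,t/2)\le C_Lw(x',t)$ for $|x-x'|\le3Lr$. The constants $C$ do not depend on $L$.

Combine this with \eqref{flat} and \eqref{smoothpart}, and let first $t\to0$ and then $L\to\infty$. We find $\int F_0\zeta\d x\to0$ along the sequence. Integrating \eqref{F0} from these times, we obtain for every small $t$
$$\int F_0(x,t)\zeta\d x\le C\int_0^t\!\!\int_{B_{R+1}}(|J_\rho|+|J_\sigma|)\le Ct^{1/p}.\qedhere$$
\end{proof}

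The flux in \eqref{F0} is not controlled by $F_0$. We remedy this by raising the degree of homogeneity slightly, which produces an extra good term.

\begin{lem}[\textsf{A linear estimate}]\label{linear} Let $f(y)=\int_y^\infty(1-\tau^{q-1})_+\d\tau$, and let $\e>0$ be small, depending on $n,p,\Lambda$. If $\rho,\sigma$ are positive solutions, then $F=\rho^{1+\e}f(y)\simeq\rho^\e F_0$ satisfies
\begin{equation}\label{gaffney}
\frac{\d}{\d t}\int F\phi\d x\le\int F\bigl(\phi_t+C_\e|\nabla\phi|^p\phi^{1-p}\bigr)\d x
\end{equation}
whenever $\phi=\zeta^pe^{-\psi}$ with $0\le\zeta\in C_c^\infty(\R^n)$ and smooth $\psi$.
\end{lem}

\begin{proof} All terms in Lemma \ref{entropy} vanish where $y\ge1$. For $y<1$ put $s=1-y^{q-1}\simeq1-y$. Then $f\simeq s^2$, $f'=-s$ and $y^2f''=(q-1)y^q$. With $\Delta=|\xi|^{p-2}|\delta|+|\delta|^{p-1}$, the conditions \eqref{structure} give $|b|\le C\Delta$ and $b\cdot\delta\ge c|\delta|\Delta$. Also $|a(\xi)\cdot\delta|\le C|\xi|\Delta$.

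Write $g=|\nabla\phi|/\phi$ and $h=g+\e|\xi|$. By Lemma \ref{entropy}, $\frac{\d}{\d t}\int F\phi-\int F\phi_t$ is at most
$$\int_{\{y<1\}}\rho^{1+\e}\phi\,\Bigl[-c\,y^q|\delta|\Delta-c\,\e s^2|\xi|^p+Cys\Delta h+Cs^2|\xi|^{p-1}g\Bigr]\d x.$$
Since $p\ge2$, we have $y^2\le y^q$ and $s^p\le s^2$. Young's inequality, applied to the two parts of $\Delta$, therefore gives
$$Cys\Delta h\le c\,y^q|\delta|\Delta+C's^2\bigl(|\xi|^{p-2}h^2+h^p\bigr).$$
Using $p\ge2$ once more,
$$|\xi|^{p-2}h^2+h^p+|\xi|^{p-1}g\le C\e^2|\xi|^p+C_\e g^p.$$
For small $\e$, the terms of order $\e^2$ are absorbed by $c\,\e s^2|\xi|^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}] Assume first that $\rho,\sigma>0$, and fix $T'<T$. By \eqref{harnack} and Lemma \ref{mass}, there are $k,K>0$ such that
$$\rho(x,t)\le t^{-k}e^{K\jp x^q},\qquad\int_{B_1(x)}\rho(\cdot,t)\le e^{K\jp x^q}\qquad(0<t\le T').$$
Take $F$ from Lemma \ref{linear}, with $\e\le1$ and $k\e<1/p$. Then $Fe^{-3K\jp x^q}$ is integrable over $S_{T'}$. By Lemma \ref{layer}, $F(\cdot,t)\to0$ in $L^1_{loc}$ as $t\to0$.

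For $t_1\le t\le t_1+\tau$ put
$$\psi=\Bigl(3K+\frac{t-t_1}\tau\Bigr)\jp x^q.$$
Since $(q-1)p=q$, we have $|\nabla\psi|^p\le C(3K+1)^p\,\tau\,\psi_t$. Let $\zeta=1$ on $B_R$ and $|\nabla\zeta|\le1$. For $\tau$ small, independently of $t_1$, the estimate \eqref{gaffney} gives
$$\frac{\d}{\d t}\int F\zeta^pe^{-\psi}\d x\le C\int_{|x|>R}Fe^{-3K\jp x^q}\d x.$$
Start with $t_1=0$, integrate, and let $R\to\infty$. This shows that $F=0$ for $t\le\min\{\tau,T'\}$. Finitely many repetitions reach $T'$. Thus $\rho\le\sigma$.

Next, a solution $\rho$ with trace zero vanishes identically. Otherwise it is positive exactly in a slab $t_1<t<T$, $t_1\ge0$, and has trace zero at $t_1$. By what we have proved, it lies below every positive constant, which is absurd. Finally, if $\rho$ or $\sigma$ has a zero, then its trace vanishes. In either case $\mu=0$, and so $\rho=0\le\sigma$.
\end{proof}

\section{The Admissible Traces}

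We continue to assume that $p\ge2$.

\begin{lem}\label{smoothing} For $0\le g\in C_c^\infty(\R^n)$ there is a bounded solution $\rho$ in $S_\infty$ with trace $g\d x$. For each $K\ge1$ there are $t_K>0$ and $C_K$, independent of $g$, such that
\begin{equation}\label{upper}
\rho(x_0,t_K)\le C_K\int e^{-K|x-x_0|^q}g(x)\d x\qquad\text{for all }x_0.
\end{equation}
\end{lem}

\begin{proof} Solve the Dirichlet problems in $B_j\times(0,j)$ with the data $g+1/j$, and apply Lemma \ref{compact}. By \eqref{cacc}, the limit has the right trace. We may assume that $g\not\equiv0$, so that $\rho>0$.

For $0<t\le\tau\le1$ put
$$\e=t^{1/p},\qquad\psi=K\bigl(1+(t/\tau)^{1/p}\bigr)\jp{x-x_0}^q,\qquad z=\rho^{1+\e}e^{-\psi},\qquad E=\int z\d x.$$
The chain rule and Young's inequality give
\begin{align*}
E'&=\int z(\e'\log\rho-\psi_t)-(1+\e)\int z\,a(\xi)\cdot(\e\xi-\nabla\psi)\\
&\le\frac{\e'}{1+\e}\int z\log z-c\,\e\int z|\nabla\log z|^p+\int z\bigl(\e'\psi-\psi_t+C\e^{1-p}|\nabla\psi|^p\bigr).
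\end{align*}
Here a spatial cutoff has been removed, as we may since $\rho$ is bounded. We have $\e^{1-p}=p\e'$ and $\psi_t=K\tau^{-1/p}\e'\jp{x-x_0}^q$. Thus the last integral is non-positive if $\tau=\tau(K)$ is small.

The inequalities of Jensen, Sobolev and H\"older give the logarithmic Sobolev inequality
$$\int\frac zE\log\frac zE\le\frac np\log\Bigl(C\int\frac zE|\nabla\log z|^p\Bigr).$$
Since $\e=pt\e'$, it follows that
$$\Bigl(\frac{\log E}{1+\e}\Bigr)'\le C\e'(1+|\log t|).$$
The right-hand side is integrable, and $\limsup_{t\to0}E\le\int e^{-K|x-x_0|^q}g\d x$. Finally, $\rho(x_0,\tau/2)\le C_KE(\tau)^{1/(1+\e(\tau))}$ by \eqref{harnack}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmII}] (a) For a solution in a finite strip $S_T$, Lemma \ref{mass} and \eqref{harnack} give $\mu(B_1(x))\le C\rho(x,T/4)\le Ce^{C|x|^q}$. This proves the necessity.

Conversely, let $g_j$ be the mollification of $\mu|_{B_j}$ at scale $1/j$, and let $\rho_j$ be the solution from Lemma \ref{smoothing}. For large $K$, the numbers $\rho_j(0,t_K)$ are bounded. By \eqref{harnack} and Lemma \ref{compact}, a subsequence converges to a solution in $S_{t_K}$. Its trace is $\mu$, because \eqref{transport} holds uniformly in $j$.

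(b) The trace is injective by Theorem \ref{thmI}. A direct computation shows that
$$\Gamma(x,t)=t^{-n/p}e^{-\gamma(t)|x|^q},\qquad\Gamma^*(x,t)=(T'-t)^{-n/p}e^{\gamma(T'-t)|x|^q}$$
are densities of solutions of \eqref{model}, for $t>0$ and $t<T'$, respectively.

Let $\rho$ be a solution in $S_T$, let $t<T$, and take $s>0$ small. By Lemma \ref{mass} and \eqref{harnack}, there are $c,s'>0$ such that
$$\rho(x,2s)\ge c\,\mu(B_1(x_0))\,\Gamma(x-x_0,s')\qquad\text{for all }x,x_0.$$
Theorem \ref{thmI} gives $\rho(0,t+2s)\ge c\,\mu(B_1(x_0))\Gamma(x_0,t+s')$. As $\gamma(t+s')<\gamma(t)$, condition \eqref{widder} follows.

Conversely, assume \eqref{widder} and let $T'<T''<T$. Choose $K$ so that
$$\gamma(T'')|x|^q\le\gamma(T')|x_0|^q+K|x-x_0|^q\qquad\text{for all }x,x_0.$$
By \eqref{widder} at a time beyond $T''$, the integrals $\int e^{-\gamma(T'')|x|^q}g_j\d x$ are bounded. Hence \eqref{upper} gives $\rho_j(\cdot,t_K)\le C\Gamma^*(\cdot,0)$. Theorem \ref{thmI} yields $\rho_j(x,t_K+t)\le C\Gamma^*(x,t)$ for $0<t<T'$. Together with \eqref{harnack}, this bounds $\rho_j$ locally in $S_{T'}$. Since $T'<T$ was arbitrary, the limit from (a) exists in all of $S_T$.
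\end{proof}

\noindent\textbf{Remark.} By \cite[Theorems 1 and 2]{LPS}, Theorems \ref{thmI} and \ref{thmII}(b) also classify the non-negative \emph{viscosity} solutions of \eqref{model} in $S_T$. Furthermore, for $p\ge2$ each equation \eqref{eq} has exactly one non-negative fundamental solution with a given pole.

\section{Uniqueness Fails when $p<2$}

Let $1<p<2$. The equation linearized at $\sigma$ has conductivity of size $|\nabla\log\sigma|^{p-2}$. Thus a curve on which the gradient nearly vanishes acts as a wire. We construct a solution with many parallel wires, and let the exchange between them and their conductance vary periodically along their length. This transports small perturbations so fast that they arrive from infinity in finite time.

It suffices to treat $n=3$, since further variables can be added with $M\oplus I$. We begin in the plane across the wires, with coordinates $(Y,S)=(r\cos\vartheta,r\sin\vartheta)$. There is a large parameter $\ell$, and \emph{all constants are independent of $\ell$}.

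\paragraph{One Row of Wires.} Fix a smooth non-decreasing $\beta$ with $\beta=0$ on $(-\infty,\frac12]$ and $\beta=1$ on $[1,\infty)$. Fix also a smooth function $\sigma_0>0$ with
$$\sigma_0'>0,\qquad\sigma_0(Y+1)=2\sigma_0(Y),\qquad\sigma_0(Y)=1+Y\ \text{ for }|Y|\le\tfrac14.$$
Let $m=4/(2-p)$, $r_1=1/(4+4m)$, and
$$\kappa(r)=m\beta(\ell r)\bigl(1-\beta(r/r_1)\bigr),\qquad\lambda(r)=\exp\Bigl(-\int_r^\infty\kappa(s)\frac{\d s}s\Bigr).$$
Then $\lambda\le1$, and $\lambda^{2-p}\simeq(r+1/\ell)^4$ for $r\le r_1$. For $r\ge1/\ell$, neither $\kappa$ nor $\lambda$ depends on $\ell$. In the disc $r\le r_1$ we set $\sigma=1+Y\lambda$ and
\begin{equation}\label{Kdisc}
\mathsf K=\lambda^{p-2}\Bigl(\frac{e_r\otimes e_r}{1+\kappa}+\bigl(1+(p-1)\kappa\bigr)e_\vartheta\otimes e_\vartheta\Bigr)+\frac{Y\,e_Y\otimes e_Y}{1+\kappa\cos^2\vartheta}.
\end{equation}
Copy this to the discs centred at $(i,0)$, $i\in\mathbb Z$, multiplying $\sigma$ by $2^i$. Outside the discs put $\lambda=1$, $\sigma=\sigma_0$ and $\mathsf K=\operatorname{diag}(\sigma_0/\sigma_0',1)$. The pieces fit together smoothly, and
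\begin{equation}\label{cell}
\begin{gathered}
\div(\mathsf K\nabla\sigma)=\sigma_Y,\qquad\sigma\simeq2^Y,\\
|\nabla\log\sigma|\simeq\dd_Y\log\sigma\simeq\lambda,\qquad\mathsf K\simeq\lambda^{p-2}I.
\end{gathered}
\end{equation}
Indeed, in the first disc $\nabla\sigma=\lambda((1+\kappa)\cos\vartheta\,e_r-\sin\vartheta\,e_\vartheta)$ and $\sigma_Y=\lambda(1+\kappa\cos^2\vartheta)$. Hence
$$\mathsf K\nabla\sigma=\lambda^{p-1}\bigl(\cos\vartheta\,e_r-(1+(p-1)\kappa)\sin\vartheta\,e_\vartheta\bigr)+(\sigma-1)e_Y,$$
and the first field is divergence free. The choice of $r_1$ makes $\mathsf K$ positive definite.

The transversal part of the linearized equation will be
$$\LL\chi=(p-1)\div(\mathsf K\nabla\chi)+(p\,\mathsf K\nabla\log\sigma-e_Y)\cdot\nabla\chi.$$
Let $\theta=\ell\beta'(\ell r)/r$, repeated in each disc. This function is supported where $r\le1/\ell$, and so
\begin{equation}\label{theta}
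0\le\ell^2\theta\le C\lambda^{p-2}.
\end{equation}

\begin{lem}[\textsf{Sinks and sources}]\label{sinks} There are $S_0,c>0$ such that, for all large $\ell$, there exist smooth, uniformly bounded functions $\psi_\pm$ in the strip $|S|\le S_0+1$, which are $1$-periodic in $Y$, even in $S$, and satisfy
$$\LL\psi_+\ge c+2\theta,\qquad\LL\psi_-\ge c-\theta.$$
For $S\ge S_0$ they depend neither on $Y$ nor on $\ell$, and $\pm\psi_\pm'>0$, $\psi_\pm''>0$.
\end{lem}

\begin{proof} For a small $r_2<r_1/2$ and $\ell\ge2/r_2$, define $f_\pm$ on $[0,r_2]$ by
$$\frac{r\lambda^{p-2}}{1+\kappa}f_\pm'(r)=r^2\pm\beta(\ell r),\qquad f_\pm(r_2)=0.$$
These are smooth radial functions, and $|f_\pm'|+r|f_\pm''|\le C(r+1/\ell)^3$. The last matrix in \eqref{Kdisc} is $O(r)$ with bounded gradient, and the drift in $\LL$ is bounded. Therefore
$$\LL f_\pm=(p-1)(2\pm\theta)+O\bigl((r+1/\ell)^3\bigr)\ge(p-1)(1\pm\theta)\qquad(r\le r_2),$$
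once $r_2$ is fixed small enough. On $[r_2/2,r_2]$ the functions $f_\pm$ do not depend on $\ell$, and $\pm f_\pm'>0$. Extend them smoothly to $r>r_2$, keeping these two properties.

Choose smooth, even, $1$-periodic functions $\alpha_\pm$ with $\alpha_\pm(Y)=Y^2$ for $|Y|\le\frac14$ and $\alpha_\pm'>0$ on $(0,\frac12)$. Arrange that $\alpha_+''(\frac12)=0$ and $\alpha_-''(\frac12)<-2\sigma_0'(\frac12)/\sigma_0(\frac12)$. Put
$$d_\pm^2=S^2+\alpha_\pm(Y)\bigl(1-\beta(|S|/S_0)\bigr),\qquad\Psi_\pm=f_\pm(d_\pm).$$
Take $S_0\ge1$ so large that $S\,\dd_Sd_\pm^2>0$ for $S\ne0$. Modulo periods, $d_\pm=r$ for $r\le\frac14$, and the only critical point of $\Psi_\pm$ with $r\ge r_2$ is $(\frac12,0)$. At this point
$$\LL(d_\pm^2)=(p-1)\bigl(2+\alpha_\pm''\,\sigma_0/\sigma_0'\bigr)$$
has the sign $\pm$, so that $\LL\Psi_\pm>0$ there. Now
$$\LL e^{K\Psi_\pm}=Ke^{K\Psi_\pm}\bigl(\LL\Psi_\pm+(p-1)K\,\mathsf K\nabla\Psi_\pm\cdot\nabla\Psi_\pm\bigr).$$
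The part $r\ge r_2$ of the strip is compact modulo periods, and nothing depends on $\ell$ there. On it, the expression is positive for a fixed large $K$. Thus, in the whole strip, $\LL e^{K\Psi_+}\ge c(1+\theta)$ and $\LL e^{K\Psi_-}\ge c-C\theta$. We let $\psi_\pm$ be suitable positive multiples of $e^{K\Psi_\pm}$. For $S\ge S_0$ we have $d_\pm=S$ and $\LL\psi_\pm=(p-1)\psi_\pm''$, which gives the last assertion.
\end{proof}

\paragraph{The Ratchet.} Repeat the row of discs along each line $S\in P\mathbb Z$, where $P$ is large, and redefine $\sigma,\lambda,\mathsf K$ accordingly. We now let the coefficients depend on a phase $\phi\in\R/\mathbb Z$, which will measure the position along the wires.

\begin{lem}\label{ratchet} For a suitable $P$ and all large $\ell$, there are a symmetric matrix $\mathsf K$ satisfying \eqref{cell} and functions $\mathsf k\simeq\lambda^{p-2}$ and $-1\le\chi\le0$, all smooth and periodic in $(\phi,Y,S)$, such that
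\begin{equation}\label{motor}
\LL\chi+(p-1)\ell^{-2}\,\dd_\phi\bigl(\mathsf k(1+\chi_\phi)\bigr)\ge c_0>0.
\end{equation}
Every derivative of $\mathsf K$, $\mathsf k$, $\chi$ and $2^{-Y}\sigma$ with respect to $(\ell,\phi,Y,S)$ is bounded by a power of $\ell$.
\end{lem}

\begin{proof} Let $g(S)$ be smooth and odd, with $g(S+P)=-g(S)$ and $g\ge0$ on $[0,P]$. Let it vanish within the distance $S_0+1$ from $P\mathbb Z$. For $|s|\le1$, replace $\mathsf K$ outside the discs by
$$\begin{pmatrix}(1-sg')\,\sigma_0/\sigma_0'&sg\\ sg&1\end{pmatrix}.$$
Then $\mathsf K\nabla\sigma=((1-sg')\sigma_0,\,sg\sigma_0')$ still has the divergence $\sigma_0'$. Hence \eqref{cell} persists if $|g|+|g'|$ is below a fixed small bound. Even so, $\int_0^Pg$ can be made as large as we wish by increasing $P$.

Denote the resulting operator by $\LL_s$. Between the rows it acts on functions of $S$ by
\begin{equation}\label{oneD}
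\LL_s\chi=(p-1)\chi''+p\,s\,g\,\frac{\sigma_0'}{\sigma_0}\,\chi'.
\end{equation}
Write $\theta=\theta_0+\theta_1$, where $\theta_0$ lives on the even rows and $\theta_1$ on the odd rows. We construct three uniformly bounded functions, even and $2P$-periodic in $S$.

Let $\chi_1=\psi_+$ for $|S|\le S_0$ and $\chi_1=\psi_-(Y,S-P)+\text{const}$ for $|S-P|\le S_0$. On $[S_0,P-S_0]$ join them smoothly by a function of $S$ with
$$\chi_1'>0,\qquad(\log\chi_1')'\ge-c_1g,\qquad c_1=q\min(\sigma_0'/\sigma_0).$$
At both ends, the prescribed first and second derivatives are positive and independent of $P$ and $\ell$. Such a function therefore exists when $\int_0^Pg$ is large. This fixes $P$ and $g$. With $\chi_{-1}(Y,S)=\chi_1(Y,S+P)$, Lemma \ref{sinks} and \eqref{oneD} give
$$\LL_1\chi_1\ge2\theta_0-\theta_1,\qquad\LL_{-1}\chi_{-1}\ge2\theta_1-\theta_0.$$

Let $\chi_0$ be $P$-periodic and equal to $\psi_-$ for $|S|\le S_0$. On $[S_0,P-S_0]$ let it be a function of $S$ with $\chi_0''>0$ which equals $\text{const}+\e\cosh(K(S-P/2))$ on $[S_0+1,P-S_0-1]$. We first take $K$ so large that \eqref{oneD} is positive on the latter interval for all $|s|\le1$. We then take $\e>0$ so small that the convex connection is possible. Thus
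$$\LL_s\chi_0\ge c-\theta_0-\theta_1\qquad(|s|\le1).$$

Choose smooth $1$-periodic functions $H\ge0$ and $|s|\le1$ such that $H$ has mean $1$, $s=1$ on the support of $H$, and $s(\phi+\frac12)=-s(\phi)$. Set $\LL=\LL_{s(\phi)}$ and
$$\chi^*=\chi_0+H(\phi)\chi_1+H(\phi+\tfrac12)\chi_{-1}.$$
The function $2H(\phi)-H(\phi+\frac12)-1$ has mean zero, and so it has a periodic primitive $Q$. Adding the three inequalities, we get
$$\LL\chi^*\ge c+\dd_\phi U,\qquad U=Q(\phi)\theta_0+Q(\phi+\tfrac12)\theta_1.$$

The functions $\chi^*$ and $\chi^*_\phi$ are bounded by a constant $C_1$, and $\ell^2|U|\le C\lambda^{p-2}$ by \eqref{theta}. For a fixed small $\e_0>0$ put
$$\chi=\e_0(\chi^*-C_1),\qquad\mathsf k=\frac{\lambda^{p-2}-\e_0\ell^2U/(p-1)}{1+\chi_\phi}.$$
Then $-1\le\chi\le0$ and $\mathsf k\simeq\lambda^{p-2}$, and \eqref{motor} holds with $c_0=\e_0c$. The parameter $\ell$ enters only through the explicit formulas for $\kappa,\lambda,\theta,f_\pm$ and $\mathsf k$, from which the bounds for the derivatives are read off.
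\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIII}] We construct the equation in the form \eqref{rho}, with $a=\A_M$. The factor $(p-1)^{1-p}$ only changes $M$ by a constant multiple. Let $R$ be a large number, to be fixed at the end. Constants do not depend on $R$.

\smallskip
\emph{Step 1: Moving coordinates.} For $0\le t\le\frac12$ define $\zeta\in\R^3$ and $Z=(X,Y,S)$ by
$$x=\omega^{-1/p}\zeta,\qquad Z=\zeta+t\,\omega\,e_Y,\qquad\omega=(R^2+|\zeta|^2)^{1/2}.$$
Both maps are diffeomorphisms of $\R^3$. The singular values of $\dd x/\dd\zeta$ lie between $\omega^{-1/p}/q$ and $\omega^{-1/p}$, and $|\dd Z/\dd\zeta-I|\le\frac12$. Hence the singular values of $G=\dd Z/\dd x$ are $\simeq\omega^{1/p}$. If $\widetilde M\simeq I$ is symmetric, so is
$$M=\omega^{2/p}G^{-1}\widetilde MG^{-T}\simeq I,$$
and $\A_M(G^T\xi)=\omega G^{-1}\A_{\widetilde M}(\xi)$. With $\mathfrak m=\omega/\det G$, equation \eqref{rho} becomes
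\begin{equation}\label{moving}
\omega^{-1}\dd_t\rho+\rho_Y=\mathfrak m^{-1}\div\bigl(\mathfrak m\,\rho\,\A_{\widetilde M}(\nabla\log\rho)\bigr).
\end{equation}
Here and in Steps 2 and 3, derivatives refer to the variables $(Z,t)$.

Put
$$[X]=(R^2+X^2)^{1/2}\le\omega,\qquad\ell=\log^2[X],\qquad\phi=\int_0^X\frac{\d X'}{\ell(X')}.$$
In this way $\sigma,\lambda,\mathsf K,\mathsf k,\chi$ become functions of $Z$. Call a function \emph{tame} if it and each of its $Z$-derivatives is $O(\ell^C)$, where $C$ may depend on the order. Call it \emph{negligible} if its product with $[X]$ is tame. When $R$ is large, a negligible function is uniformly smaller than any prescribed negative power of $\ell$.

The functions $\mathsf K,\mathsf k,\chi$ and $\eta=\nabla\log\sigma$ are tame. So is $1/\eta_Y$, since $\lambda\ge c\,\ell^{-m}$. The derivative $\ell'$ is negligible. So is the component $\eta_X$, because $\sigma$ depends on $X$ only through $\ell$. Finally, the $j$-th derivatives of $\log\mathfrak m$ are $O(\omega^{-j})$ for $j\ge1$, so $\nabla\log\mathfrak m$ is negligible.

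\smallskip
\emph{Step 2: Coefficients for which $\sigma$ is a solution.} Let $\mathsf B_0=\operatorname{diag}(\mathsf k,\mathsf K)$. By \eqref{cell}, the residual is
$$\mathsf r=\sigma_Y-\mathfrak m^{-1}\div(\mathfrak m\mathsf B_0\nabla\sigma)=-\dd_X(\mathsf k\sigma_X)-\mathsf B_0\nabla\sigma\cdot\nabla\log\mathfrak m,$$
so $\mathsf r/\sigma$ is negligible. The function
$$\mathsf j=\frac1{\mathfrak m\sigma}\int_{-\infty}^Y\mathfrak m\,\mathsf r\d Y'
=\int_0^\infty\frac{(\mathfrak m\sigma)(Z-se_Y)}{(\mathfrak m\sigma)(Z)}\,\frac{\mathsf r}\sigma(Z-se_Y)\d s$$
is negligible as well. Indeed, the first quotient in the last integral is at most $C2^{-s}e^{Cs/R}$, and differentiating it only produces tame factors. Set
$$\mathsf B=\mathsf B_0+\frac{\mathsf j}{\eta_Y}\,e_Y\otimes e_Y.$$
Then $\sigma_Y=\mathfrak m^{-1}\div(\mathfrak m\sigma\mathsf B\eta)$ exactly. For large $R$ we have $|\eta|\simeq\lambda$ and $\mathsf B\simeq\lambda^{p-2}I$. Now define
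$$\mathsf N=\mathsf B+\frac{2-p}{p-1}\,\frac{\mathsf B\eta\otimes\mathsf B\eta}{\mathsf B\eta\cdot\eta},\qquad
\widetilde M=(p-1)^{2/p}(\mathsf N\eta\cdot\eta)^{(2-p)/p}\,\mathsf N.$$
Since $\mathsf N\eta\cdot\eta\simeq\lambda^p$, the matrix $\widetilde M$ is smooth, tame and $\simeq I$. Using $\mathsf N\eta=\mathsf B\eta/(p-1)$, we obtain
\begin{equation}\label{jet}
\begin{split}
\A_{\widetilde M}(\eta)&=(p-1)\mathsf N\eta=\mathsf B\eta,\\
D\A_{\widetilde M}(\eta)&=(p-1)\Bigl(\mathsf N+(p-2)\frac{\mathsf N\eta\otimes\mathsf N\eta}{\mathsf N\eta\cdot\eta}\Bigr)=(p-1)\mathsf B.
\end{split}
\end{equation}
In particular, $\sigma$ is a smooth positive solution of \eqref{moving}.

\smallskip
\emph{Step 3: A subsolution which overtakes $\sigma$.} Let
$$h=\frac{c_0}2\,t-\int_X^\infty\frac{\d X'}{[X']\,\ell(X')}+\frac\chi{[X]}.$$
The integral converges because $\ell=\log^2[X]$. Thus $h\le c_0t/2$ everywhere, while for each $t>0$ we have $h>0$ when $X$ is large. Up to a negligible term,
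\begin{equation}\label{gradh}
[X]\,\nabla h=\Bigl(\frac{1+\chi_\phi}\ell,\ \chi_Y,\ \chi_S\Bigr).
\end{equation}
Hence $\nabla h$ is negligible, and $|\nabla h|\le|\eta|/2$ for large $R$.

For $w=\log\rho$, equation \eqref{moving} reads $\omega^{-1}w_t=\mathcal N[w]$, where
$$\mathcal N[w]=\div\A_{\widetilde M}(\nabla w)+\A_{\widetilde M}(\nabla w)\cdot(\nabla w+\nabla\log\mathfrak m)-w_Y.$$
We know that $\mathcal N[\log\sigma]=0$. On the segment from $\eta$ to $\eta+\nabla h$, all derivatives of $\A_{\widetilde M}$ are bounded by powers of $\ell$. Taylor's formula, \eqref{jet} and \eqref{gradh} therefore give
\begin{align*}
\mathcal N[\log\sigma+h]&=(p-1)\div(\mathsf B\nabla h)+(p\,\mathsf B\eta-e_Y)\cdot\nabla h+O\bigl(\ell^C[X]^{-2}\bigr)\\
&=\frac1{[X]}\Bigl(\LL\chi+(p-1)\ell^{-2}\dd_\phi\bigl(\mathsf k(1+\chi_\phi)\bigr)\Bigr)+O\bigl(\ell^C[X]^{-2}\bigr).
\end{align*}
By \eqref{motor}, we can fix $R$ so large that
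$$\mathcal N[\log\sigma+h]\ge\frac{c_0}{2[X]}\ge\omega^{-1}h_t.$$
Thus $\sigma e^h$ is a smooth subsolution.

\smallskip
\emph{Step 4: The second solution.} Return to the variables $(x,t)$. Let $\rho_j$ solve the Dirichlet problem in $B_j\times(0,\frac12)$ with the data $\max\{\sigma,\sigma e^h\}$. Compare it from below with $\sigma$ and with $\sigma e^h$. For each $t_1$, compare it from above with the solution $e^{c_0t_1/2}\sigma$ in $B_j\times(0,t_1)$. This yields
$$\max\{\sigma,\sigma e^h\}\le\rho_j\le e^{c_0t/2}\sigma.$$
By Lemma \ref{compact}, a subsequence converges to a solution $\rho$ in $S_{1/2}$ with the same bounds. They show that $\rho$ attains the initial values of $\sigma$ continuously, and that $\rho>\sigma$ wherever $h>0$. The functions $u=\rho^{1/(p-1)}$ and $v=\sigma^{1/(p-1)}$ have the asserted properties.
\end{proof}

{\small
\begin{thebibliography}{MMP}
\bibitem[ALP]{ALP} R. Anttila, P. Lindqvist, M. Parviainen, \emph{Uniqueness of sign-changing solutions to Trudinger's equation}, arXiv:2602.04748.
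\bibitem[AP]{AP} R. Anttila, M. Parviainen, \emph{Uniqueness and comparison principle for Trudinger's parabolic equation with H\"older continuous boundary values}, arXiv:2610.37835.
\bibitem[A]{A} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa 22 (1968).
\bibitem[BDL]{BDL} V. B\"ogelein, F. Duzaar, N. Liao, \emph{On the H\"older regularity of signed solutions to a doubly nonlinear equation}, J. Funct. Anal. 281 (2021).
\bibitem[DK]{DK} B. Dahlberg, C. Kenig, \emph{Non-negative solutions of the porous medium equation}, Comm. Partial Differential Equations 9 (1984).
\bibitem[D]{D} E. B. Davies, \emph{Explicit constants for Gaussian upper bounds on heat kernels}, Amer. J. Math. 109 (1987).
\bibitem[DS]{DS} J. I. D\'{\i}az, J. E. Sa\'a, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris 305 (1987).
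\bibitem[DH]{DH} E. DiBenedetto, M. A. Herrero, \emph{On the Cauchy problem and initial traces for a degenerate parabolic equation}, Trans. Amer. Math. Soc. 314 (1989).
\bibitem[I]{I} K. Ishige, \emph{On the existence of solutions of the Cauchy problem for a doubly nonlinear parabolic equation}, SIAM J. Math. Anal. 27 (1996).
\bibitem[IK]{IK} K. Ishige, J. Kinnunen, \emph{Initial trace for a doubly nonlinear parabolic equation}, J. Evol. Equ. 11 (2011).
\bibitem[LL]{LL} E. Lindgren, P. Lindqvist, \emph{On a comparison principle for Trudinger's equation}, Adv. Calc. Var. 15 (2022).
\bibitem[LPS]{LPS} P. Lindqvist, M. Parviainen, J. Siltakoski, \emph{Nonnegative viscosity and weak solutions to Trudinger's parabolic equation}, arXiv:2610.09905.
\bibitem[Li]{Li} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.
\bibitem[M]{M} N. G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa 17 (1963).
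\bibitem[MMP]{MMP} P. Michel, S. Mischler, B. Perthame, \emph{General relative entropy inequality: an illustration on growth models}, J. Math. Pures Appl. 84 (2005).
\bibitem[O]{O} F. Otto, \emph{$L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations}, J. Differential Equations 131 (1996).
\bibitem[PS]{PS} B. Perthame, P. Souganidis, \emph{Asymmetric potentials and motor effect: a homogenization approach}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009).
\bibitem[T]{T} N. S. Trudinger, \emph{Pointwise estimates and quasilinear parabolic equations}, Comm. Pure Appl. Math. 21 (1968).
\bibitem[W]{W} D. V. Widder, \emph{Positive temperatures on an infinite rod}, Trans. Amer. Math. Soc. 55 (1944).
\end{thebibliography}}

\end{document}
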